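\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^2_{\mathbb{C}}}
\newcommand{\E}{\mathcal{E}(\Gamma)}
\newcommand{\Ebar}{\overline{\mathcal{E}(\Gamma)}}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The limit set of discrete subgroups of $PSL(3,\C)$: short proofs]
{Short proofs of the theorems on the limit set of discrete subgroups of $PSL(3,\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barrera, Cano and Navarrete proved that a discrete subgroup of
$PSL(3,\C)$ acts properly discontinuously on its equicontinuity set,
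that this set contains every invariant open set omitting three lines
in general position, and that it equals Kulkarni's discontinuity
region when the limit set contains three such lines. We prove each
assertion in one paragraph, with no case distinctions, from the
Arzel\`a--Ascoli theorem and the compactness of the unit sphere of
matrices. We also recover their description of the limit set as a
union of lines, and their results on maximality and Kobayashi
hyperbolicity, without classifying the elements of $PSL(3,\C)$.
\end{abstract}

\maketitle

\section*{Introduction}

A discrete group of M\"obius transformations acts properly
discontinuously exactly where it is a normal family. For a discrete
group $\Gamma\subset PSL(3,\C)$ acting on $\PP$ the two properties
separate, and several open sets compete for the role of ordinary set.
Two of them are the equicontinuity set $\Eq(\Gamma)$ and the
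complement $\Omega(\Gamma)$ of the limit set $\Lambda(\Gamma)$
introduced by Kulkarni \cite{Ku}. The basic comparison between them is
due to Barrera, Cano and Navarrete \cite{BCN}, and our main purpose is
to give a simpler proof of it.

\begin{theorem}\label{main1}
For every discrete group $\Gamma\subset PSL(3,\C)$ the following hold.
\begin{enumerate}
\item[a)] The action of $\Gamma$ on $\Eq(\Gamma)$ is properly
discontinuous.
\item[b)] A $\Gamma$-invariant open set that is disjoint from three
lines in general position is contained in $\Eq(\Gamma)$.
\item[c)] If three lines in general position lie in $\Lambda(\Gamma)$,
then $\Omega(\Gamma)=\Eq(\Gamma)$.
\end{enumerate}
\end{theorem}

The proof in \cite{BCN} uses limits of matrices, or pseudo-projective
maps, as in the earlier work of Cano and Seade \cite{CS1}. It rests on
three lemmas. One relates the limit of a sequence to the limit of its
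inverses. Another identifies the points where equicontinuity fails
with the kernel of the limit. Both are proved separately for each
rank. The third, taken from \cite{Na}, controls the last layer of
Kulkarni's limit set. Later treatments place these facts in a larger
framework. The paper \cite{BCNS} combines the description by kernels
with the Cartan decomposition. Part a) and the inclusion
$\Eq(\Gamma)\subset\Omega(\Gamma)$ appear for all dimensions in
\cite[Theorem C]{CLSS}, within a theory of divergent sequences on flag
manifolds.

Section \ref{sec:eq} proves the three parts, as Theorems \ref{thm:a},
\ref{thm:b} and \ref{thm:c}, without any of these lemmas. For a) we
compose two locally uniform limits, as in H.~Cartan's classical
argument on limits of automorphisms. For b) we pull back lines. This
device is used for limits of rank one in \cite[Lemma 2.2]{BCN}, and we
observe that it handles all ranks at once. Part c) follows by applying
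equicontinuity to the inverse sequence.

Write $\Lambda(\gamma)$ for the limit set of the cyclic group
$\langle\gamma\rangle$, and put
$C(\Gamma)=\overline{\bigcup_{\gamma\in\Gamma}\Lambda(\gamma)}$. In
Section \ref{sec:lines} we deduce the other two theorems of
\cite{BCN}. Their original proofs go through Navarrete's list of the
sets $\Lambda(\gamma)$ \cite{Na}, one conjugacy type at a time; here
the list is not needed.

\begin{theorem}\label{main2}
Suppose that $\Gamma\subset PSL(3,\C)$ is discrete and that each of
$\Lambda(\Gamma)$ and $C(\Gamma)$ contains three lines in general
position. Then $\Lambda(\Gamma)=C(\Gamma)$, this set is a union of
lines, and its complement is $\Eq(\Gamma)$. If in addition $\Gamma$
fixes no point of $\PP$, then $\Omega(\Gamma)$ contains every
invariant open set on which the action is properly discontinuous.
\end{theorem}

The last assertion holds with no assumption on lines (Proposition
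\ref{prop:largest}). Its proof includes the case of an open set that
omits exactly one line, which the argument in \cite{BCN} does not
appear to cover.

Let $\E$ be the set of lines that lie in $\Lambda(\gamma)$ for some
$\gamma\in\Gamma$, viewed as a subset of the dual plane $(\PP)^*$.

\begin{theorem}\label{main3}
Suppose that $\Gamma\subset PSL(3,\C)$ is infinite and discrete, and
preserves no point and no line.
\begin{enumerate}
\item[a)] The sets $\Eq(\Gamma)$ and $\Omega(\Gamma)$ coincide, and
form the largest open set on which the action is properly
discontinuous. If $\E$ has at least four elements, their components
are complete Kobayashi hyperbolic domains of holomorphy.
\item[b)] The limit set is path-connected, and
\[
\Lambda(\Gamma)=\overline{\bigcup_{l\in\E}l}
=\bigcup_{l\in\Ebar}l=C(\Gamma).
\]
\item[c)] The set $\Ebar$ is the smallest non-empty closed invariant
subset of $(\PP)^*$. It is perfect if $\E$ has at least four elements.
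\end{enumerate}
\end{theorem}

The only substantial result we quote is Green's theorem on the
complement of five lines, and it serves only for the hyperbolicity in
Theorem \ref{main3} a). That application follows \cite{BCNS}; see also
\cite{BN}. We obtain the five lines from minimality, whereas
\cite{BCNS} obtains them from a line-counting theorem. Numbered
references to \cite{BCN} are to its arXiv version.

\section{Preliminaries and Notation}

\subsection{Points and lines}
A \emph{lift} of $\gamma\in PSL(3,\C)=PGL(3,\C)$ is any matrix
representing it. A line is the zero set $\{\varphi=0\}$ of a non-zero
linear form, and the lines form the compact space $(\PP)^*$. Distinct
lines are in \emph{general position} if no three of them have a common
point. For three lines, this says that their forms are a basis of
$(\C^3)^*$.

If $l_n\to l$ in $(\PP)^*$, then $l$ is the set of limits of sequences
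$x_n\in l_n$. So the lines disjoint from an open set form a closed
subset of $(\PP)^*$, and for any $\mathcal D\subset(\PP)^*$ we have
$\overline{\bigcup_{l\in\mathcal D}l}=\bigcup_{l\in\overline{\mathcal D}}l$.

\subsection{Equicontinuity and Kulkarni's limit set}
From now on $\Gamma$ is a discrete subgroup of $PSL(3,\C)$. The set
$\Eq(\Gamma)$ consists of the points with a neighborhood on which
every sequence in $\Gamma$ has a locally uniformly convergent
subsequence. It is open and invariant. By the Arzel\`a--Ascoli
theorem, $\Gamma$ is equicontinuous at each of its points, for the
Fubini--Study distance $d$.

An invariant open set $U$ is a \emph{discontinuity region} if $\Gamma$
acts on it properly discontinuously, that is, if each compact subset
of $U$ meets its image under only finitely many elements of $\Gamma$.
Equivalently, there are no distinct $\gamma_n\in\Gamma$ and points
$x_n$ such that
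\begin{equation}\label{eq:related}
x_n\to x\in U\qquad\text{and}\qquad\gamma_n(x_n)\to y\in U.
\end{equation}

A \emph{cluster point} of a set $K$ is a limit of points
$\gamma_n(x_n)$, with $x_n\in K$ and distinct $\gamma_n\in\Gamma$.
Kulkarni \cite{Ku} considers three closed invariant sets:
\begin{enumerate}
\item $L_0$, the closure of the set of points with infinite stabilizer;
\item $L_1$, the closure of the set of cluster points of single points
outside $L_0$;
\item $L_2$, the closure of the set of cluster points of compact sets
disjoint from $L_0\cup L_1$.
\end{enumerate}
Then $\Lambda(\Gamma)=L_0\cup L_1\cup L_2$ and
$\Omega(\Gamma)=\PP\setminus\Lambda(\Gamma)$. The set $\Omega(\Gamma)$
is a discontinuity region, because $x_n\to x\in\Omega(\Gamma)$ and
$\gamma_n(x_n)\to y$ force $y\in L_2$. We write $\Eq(\gamma)$ and
$\Omega(\gamma)$ when the group is $\langle\gamma\rangle$.

\section{Limits of Matrices and Equicontinuity}\label{sec:eq}

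We write $\gamma_n\to S$ if suitable lifts $g_n$ converge to a
non-zero matrix $S$. Taking lifts of norm one shows that every
sequence has such a subsequence. Let $\Ker S$ and $\Img S$ be the
projectivized kernel and image. The maps $\gamma_n$ converge locally
uniformly on the dense open set $\PP\setminus\Ker S$ to the map
$[v]\mapsto[Sv]$. If the $\gamma_n$ are distinct elements of $\Gamma$,
then $S$ is singular, since otherwise they would converge in
$PSL(3,\C)$.

\begin{theorem}\label{thm:a}
The set $\Eq(\Gamma)$ is a discontinuity region.
\end{theorem}

\begin{proof}
Suppose that \eqref{eq:related} occurs with $U=\Eq(\Gamma)$. Along a
subsequence, $\gamma_n\to S$ with $S$ singular, $\gamma_n$ converges
uniformly to a map $f$ on a neighborhood $V$ of $x$, and
$\gamma_n^{-1}$ converges uniformly to a map $h$ on a neighborhood $W$
of $y$. The continuous map $f$ sends $V\setminus\Ker S$, and hence all
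of $V$, into $\Img S$. Since
$h(y)=\lim\gamma_n^{-1}(\gamma_n(x_n))=x$, we may shrink $W$ so that
$h(W)\subset V$. For every $w\in W$ we then have
\[
w=\lim\gamma_n(\gamma_n^{-1}(w))=f(h(w))\in\Img S.
\]
But the image of a singular matrix has empty interior.
\end{proof}

\begin{theorem}\label{thm:b}
If an invariant open set $U$ is disjoint from three lines in general
position, then $U\subset\Eq(\Gamma)$.
\end{theorem}

\begin{proof}
Given a sequence in $\Gamma$, pass to a subsequence with lifts
$g_n\to S\neq0$. The forms defining the three lines are a basis, so
one of them, say $\varphi$, has $\varphi S\ne0$. Then
\begin{equation}\label{eq:pullback}
\gamma_n^{-1}\{\varphi=0\}=\{\varphi g_n=0\}\longrightarrow
\{\varphi S=0\}\supset\Ker S.
\end{equation}
The lines on the left miss the open set $U$, and so does their limit.
Hence $U$ misses $\Ker S$, and $\gamma_n$ converges locally uniformly
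on $U$.
\end{proof}

\begin{theorem}\label{thm:c}
We always have $\Eq(\Gamma)\subset\Omega(\Gamma)$. Equality holds if
$\Lambda(\Gamma)$ contains three lines in general position.
\end{theorem}

\begin{proof}
An orbit that clusters in the invariant open set $\Eq(\Gamma)$ lies in
it. So Theorem \ref{thm:a} shows that $\Eq(\Gamma)$ misses $L_0$ and
$L_1$. Now let $y\in\Eq(\Gamma)$ be a cluster point of a compact set
$K$, say $\gamma_n(x_n)\to y$ with $x_n\to x\in K$. Equicontinuity at
$y$ gives
\[
d\bigl(\gamma_n^{-1}(y),x_n\bigr)
=d\bigl(\gamma_n^{-1}(y),\gamma_n^{-1}(\gamma_n(x_n))\bigr)\to0 .
\]
Thus $\gamma_n^{-1}(y)\to x$. As $y\notin L_0$, this means that
$x\in L_1$, so $K$ meets $L_1$. Therefore the open set $\Eq(\Gamma)$
misses $L_2$ as well. The second assertion is Theorem \ref{thm:b} for
$U=\Omega(\Gamma)$.
\end{proof}

This completes the proof of Theorem \ref{main1}.

\begin{remark}
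The three proofs apply unchanged to discrete subgroups of
$PSL(N+1,\C)$, with $N+1$ hyperplanes in general position in place of
three lines.
\end{remark}

\section{The Limit Set as a Union of Lines}\label{sec:lines}

We begin with two observations. First, Theorem \ref{thm:c} for cyclic
groups gives $\Eq(\Gamma)\subset\Eq(\gamma)\subset\Omega(\gamma)$ for
all $\gamma\in\Gamma$. Hence
\begin{equation}\label{eq:C}
C(\Gamma)\subset\PP\setminus\Eq(\Gamma).
\end{equation}
Second, if $\Gamma$ fixes no point, then an invariant set of two or
more lines contains three in general position. Otherwise all its lines
would have a unique common point, which $\Gamma$ would fix.

The second assertion of the next lemma is known
(see \cite{CS2} and \cite[Theorem 1.3]{BCN}). Our proof of it adapts an
argument from the proof of \cite[Lemma 2.3]{BCN}.

\begin{lemma}\label{lem:line}
If $\Gamma$ is infinite, some sequence of distinct elements of
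$\Gamma$ converges to a matrix of rank one, and every discontinuity
region is disjoint from some line.
\end{lemma}

\begin{proof}
Choose distinct $\gamma_n$ with $\gamma_n\to S$ and
$\gamma_n^{-1}\to T$. The matrix $ST$ is singular and is a limit of
scalar matrices, so $ST=0$. Hence the ranks of $S$ and $T$ add up to
at most three, and by symmetry we may assume that $S$ has rank one.

Let $U$ be a discontinuity region. If the line $\Ker S$ misses $U$, we
are done. Otherwise take $x\in U\cap\Ker S$ and a line $m$ meeting
$\Ker S$ only at $x$. Along a subsequence, $\gamma_n(m)$ converges to
a line $m'$. Each $y\in m'\setminus\Img S$ is a limit of points
$\gamma_n(x_n)$ with $x_n\in m$. Since $y\notin\Img S$, the $x_n$ can
accumulate only on $\Ker S$, so $x_n\to x$. By \eqref{eq:related},
$y\notin U$. As $U$ is open and $\Img S$ is a point, $m'$ misses $U$.
\end{proof}

The following lemma is needed only for the last assertion of Theorem
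\ref{main2}. Its commutator and contraction arguments are modeled on
classical ones for Kleinian groups. For related results on groups with
an invariant line, see \cite{BCN2}.

\begin{lemma}\label{lem:affine}
Suppose that $\Gamma$ preserves the line at infinity of
$\C^2\subset\PP$ and fixes no point of $\PP$. If a discontinuity
region $U\subset\C^2$ meets every affine line, then
$\C^2\subset\Eq(\Gamma)$.
\end{lemma}

\begin{proof}
The elements of $\Gamma$ are affine maps $z\mapsto Az+b$. Let $G$ be
the group of their linear parts. We show in three steps that $G$ is
bounded in the operator norm.

(1) \emph{No element of $G$ has eigenvalues with $|\lambda|>1>|\mu|$.}
Otherwise, in suitable affine coordinates, some $\gamma\in\Gamma$ is
$(z_1,z_2)\mapsto(\lambda z_1,\mu z_2)$. The set $U$ contains points
$(a,0)$ and $(0,c)$. Then $(\lambda^{-n}a,c)\to(0,c)$ and
$\gamma^n(\lambda^{-n}a,c)\to(a,0)$, which is the forbidden situation
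\eqref{eq:related}.

(2) \emph{There is $M$ with $\|A\|\,\|A^{-1}\|\le M$ on $G$.}
Otherwise choose $A_n\in G$ with $\|A_n\|\,\|A_n^{-1}\|\to\infty$,
$A_n/\|A_n\|\to P$ and $A_n^{-1}/\|A_n^{-1}\|\to Q$. Then $PQ=QP=0$,
so $P=u\varphi$ and $Q=v\psi$ for non-zero vectors $u,v$ and forms
with $\ker\varphi=\C v$ and $\ker\psi=\C u$. The stabilizers of $\C u$
and $\C v$ in $G$ are proper subgroups, since $\Gamma$ fixes no point
at infinity. A group is never the union of two proper subgroups, so
some $B\in G$ lies in neither. Then
\[
\frac{\tr(A_nBA_n^{-1}B^{-1})}{\|A_n\|\,\|A_n^{-1}\|}\longrightarrow
\tr(PBQB^{-1})=\varphi(Bv)\,\psi(B^{-1}u)\neq0.
\]
These commutators have determinant one and unbounded trace, which
contradicts (1).

(3) \emph{$|\det A|=1$ on $G$.} For $2\times2$ matrices, (2) reads
$\|A\|^2\le M|\det A|$. Suppose that the linear part $A$ of some
$\gamma\in\Gamma$ has $|\det A|<1$. Then $A^n\to0$, so $\gamma$ has a
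fixed point in $\C^2$, which we take as the origin. Some element
$\eta(z)=Bz+b$ of $\Gamma$ has $b\ne0$, and
\[
\gamma^n\eta\gamma^{-n}(z)=A^nBA^{-n}z+A^nb .
\]
The linear parts have norm at most $M\|B\|$ and determinant $\det B$.
The vectors $A^nb$ are non-zero and tend to $0$. So a compact subset
of the affine group contains infinitely many elements of $\Gamma$,
contradicting discreteness.

Thus $\|A\|^2\le M$ on $G$. Any sequence of lifts
$\left(\begin{smallmatrix}A_n&b_n\\0&1\end{smallmatrix}\right)$
therefore has a subsequence converging, after rescaling, to a matrix
$\left(\begin{smallmatrix}A&b\\0&1\end{smallmatrix}\right)$ or to a
matrix $\left(\begin{smallmatrix}0&b\\0&0\end{smallmatrix}\right)$
with $b\neq0$. In both cases the kernel misses $\C^2$.
\end{proof}

\begin{proposition}\label{prop:largest}
If $\Gamma$ fixes no point, then $\Eq(\Gamma)=\Omega(\Gamma)$, and
this set contains every discontinuity region.
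\end{proposition}

\begin{proof}
For finite $\Gamma$ both sets are $\PP$. Let $\Gamma$ be infinite and
let $U$ be a discontinuity region. The set of lines missing $U$ is
invariant, and it is non-empty by Lemma \ref{lem:line}. If it has two
elements, it has three in general position and Theorem \ref{thm:b}
applies. If it has only one, we send that line to infinity and Lemma
\ref{lem:affine} applies. Either way $U\subset\Eq(\Gamma)$. Now take
$U=\Omega(\Gamma)$ and use Theorem \ref{thm:c}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Theorem \ref{thm:c} gives $\Omega(\Gamma)=\Eq(\Gamma)$. Let $X$ be
either $C(\Gamma)$ or the union of all lines contained in
$\Lambda(\Gamma)$. In both cases $X$ is closed and invariant, and it
contains three lines in general position. So
$\PP\setminus X\subset\Eq(\Gamma)$ by Theorem \ref{thm:b}, that is,
$\Lambda(\Gamma)\subset X$. The opposite inclusion is \eqref{eq:C} in
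the first case and is trivial in the second. The last assertion is
Proposition \ref{prop:largest}.
\end{proof}

For the rest of the paper, $\Gamma$ is infinite and preserves no point
and no line. Every non-empty invariant set of lines then contains
three in general position. The set $\E$ is invariant, because
$\eta(\Lambda(\gamma))=\Lambda(\eta\gamma\eta^{-1})$. Note also that
the computation \eqref{eq:pullback} yields
\begin{equation}\label{eq:attract}
\gamma_n^{-1}(m)\to\Ker S
\end{equation}
whenever $\gamma_n\to S$, the rank of $S$ is one, and the line $m$
misses $\Img S$. The next lemma uses this in the manner familiar from
the theory of proximal linear groups; compare \cite{Be}.

\begin{lemma}\label{lem:minimal}
The set $\E$ is non-empty, and it lies in every non-empty closed
invariant set $\mathcal D\subset(\PP)^*$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:line} there is a sequence $\gamma_n\to S$ in
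$\Gamma$ with $S$ of rank one. The orbit of the point $\Img S$ spans
$\PP$, so $\eta(\Img S)$ lies outside $\Ker S$ for some
$\eta\in\Gamma$. The limit of $\eta\gamma_n$ then has non-zero trace
and zero determinant. Hence $|\tr|^3/|\det|$ tends to infinity along
$\eta\gamma_n$. This quantity is at most $27$ for elements of finite
order, so $\Gamma$ has an element $\gamma$ of infinite order. Lemma
\ref{lem:line}, applied to $\langle\gamma\rangle$ and
$\Omega(\gamma)$, gives a line in $\Lambda(\gamma)$.

Now let $l\subset\Lambda(\gamma)$ be any element of $\E$, and let $g$
be a lift of $\gamma$ with spectral radius one. Keeping the leading
terms in the Jordan expansion of $g^n$, we get
\[
n^{-k}g^n=\sum_j\omega_j^nN_j+o(1)\qquad(n\to+\infty).
\]
Here $k\ge0$, $|\omega_j|=1$, and the $N_j$ are non-zero matrices with
images in distinct generalized eigenspaces of $g$. Consequently all
subsequential limits of $\gamma^n$ as $n\to+\infty$ have the same
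kernel $K^+=\bigcap_j\Ker N_j$. Likewise all those of $\gamma^{-n}$
have the same kernel $K^-$. The complement of $K^+\cup K^-$ lies in
$\Eq(\gamma)\subset\Omega(\gamma)$, so $l\subset K^+\cup K^-$. As
$K^+$ and $K^-$ are proper projective subspaces, $l$ is one of them.
Thus $l=\Ker T$ for a rank-one limit $T$ of elements of $\Gamma$.
Among three lines of $\mathcal D$ in general position, one misses the
point $\Img T$. Now \eqref{eq:attract} gives $l\in\mathcal D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The first sentence of a) is Proposition \ref{prop:largest}. We prove
b) and c), and then the rest of a).

b) The set $X=\overline{\bigcup_{l\in\E}l}=\bigcup_{l\in\Ebar}l$ is
closed and invariant. It contains three lines in general position,
because $\E\ne\varnothing$. By Theorem \ref{thm:b} and \eqref{eq:C},
\[
\PP\setminus\Eq(\Gamma)\subset X\subset C(\Gamma)\subset
\PP\setminus\Eq(\Gamma)=\Lambda(\Gamma).
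\]
So all these sets are equal. A union of lines is path-connected, since
any two lines meet.

c) Minimality is Lemma \ref{lem:minimal}. Assume from now on that $\E$
has at least four elements. We claim that $\Ebar$ is infinite. Suppose
it is finite, and take $\gamma_n\to S$ in $\Gamma$ with $S$ of rank
one. Let $p$ be the point $\Img S$. If $m\in\Ebar$ misses $p$, then
\eqref{eq:attract} and finiteness give $\gamma_n^{-1}(m)=\Ker S$ for
large $n$. So there is at most one such $m$. Hence $p$ lies on at
least three lines of $\Ebar$, while every other point lies on at most
two. Then $\Gamma$ fixes $p$, a contradiction.

Every orbit in $\Ebar$ is dense, so an isolated line would belong to
every orbit. All lines of $\Ebar$ would then be isolated, which is
impossible in an infinite compact set. Thus $\Ebar$ is perfect.

a) We first show that every finite set $Z\subset\PP$ is missed by some
line of $\Ebar$. Suppose not, and let $F$ be the set of points lying
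on infinitely many lines of $\Ebar$. It is invariant and contained in
$Z$, and it is non-empty because $\Ebar$ is infinite. Since $\Gamma$
fixes no point, $F$ has at least two elements. The lines joining two
points of $F$ form a finite non-empty invariant set. By minimality
this set contains $\Ebar$, a contradiction.

It follows that every $l\in\Ebar$ is one of five lines of $\Ebar$ in
general position: take any second line, and choose each further line
so that it misses the intersection points of the preceding ones. Let
$Y_l$ be the complement of these five lines. Green's theorem states
that the complement of five lines in general position in $\PP$ is
complete Kobayashi hyperbolic \cite{Gr}, \cite[\S3.10]{Ko}.

Let $W$ be a component of $\Omega(\Gamma)$. For each $l\in\Ebar$, the
inclusion $W\subset Y_l$ does not increase Kobayashi distances, so $W$
is hyperbolic. A Cauchy sequence in $W$ has a subsequence converging
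in $\PP$ to some point $x$. It is also a Cauchy sequence in each
$Y_l$, so $x\in Y_l$ for all $l\in\Ebar$. By b), $x\in\Omega(\Gamma)$,
and hence $x\in W$. Thus $W$ is complete.

Finally, send one line of $\Ebar$ to infinity, so that $W\subset\C^2$.
By b), each boundary point of $W$ in $\C^2$ lies on an affine line
$\{\varphi=0\}$ disjoint from $W$. The function $1/\varphi$ is
holomorphic on $W$ and tends to infinity at that point. Therefore $W$
is a domain of holomorphy.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCN} W. Barrera, A. Cano and J. P. Navarrete, \emph{The limit
set of discrete subgroups of $PSL(3,\C)$}, Math. Proc. Cambridge
Philos. Soc. \textbf{150} (2011), 129--146; arXiv:1002.0021.

\bibitem{BCN2} W. Barrera, A. Cano and J. P. Navarrete, \emph{On the
number of lines in the limit set for discrete subgroups of
$PSL(3,\C)$}, Pacific J. Math. \textbf{281} (2016), 17--49.

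\bibitem{BCNS} W. Barrera, A. Cano, J. P. Navarrete and J. Seade,
\emph{Asymptotic flag geometry of complex Kleinian groups in $\PP$},
arXiv:2608.22641 (2026).

\bibitem{BN} W. Barrera and J. P. Navarrete, \emph{Discrete subgroups
of $PU(2,1)$ acting on $\PP$ and the Kobayashi metric}, Bull. Braz.
Math. Soc. \textbf{40} (2009), 99--106.

\bibitem{Be} Y. Benoist, \emph{Propri\'et\'es asymptotiques des
groupes lin\'eaires}, Geom. Funct. Anal. \textbf{7} (1997), 1--47.

\bibitem{CLSS} A. Cano, M. M. L\'opez-Flores, J. Seade and A. Shaw,
\emph{Cartan dynamics and limit sets on flag manifolds},
arXiv:2611.17510 (2026).

\bibitem{CS1} A. Cano and J. Seade, \emph{On the equicontinuity region
of discrete subgroups of $PU(1,n)$}, J. Geom. Anal. \textbf{20}
(2010), 291--305.

\bibitem{CS2} A. Cano and J. Seade, \emph{On discrete groups of
automorphisms of $\PP$}, Geom. Dedicata \textbf{168} (2014), 9--60;
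arXiv:0806.1336.

\bibitem{Gr} M. L. Green, \emph{The hyperbolicity of the complement of
$2n+1$ hyperplanes in general position in $\mathbb P_n$, and related
results}, Proc. Amer. Math. Soc. \textbf{66} (1977), 109--113.

\bibitem{Ko} S. Kobayashi, \emph{Hyperbolic Complex Spaces},
Grundlehren Math. Wiss. \textbf{318}, Springer, Berlin, 1998.

\bibitem{Ku} R. S. Kulkarni, \emph{Groups with domains of
discontinuity}, Math. Ann. \textbf{237} (1978), 253--272.

\bibitem{Na} J. P. Navarrete, \emph{The trace function and complex
Kleinian groups in $\PP$}, Internat. J. Math. \textbf{19} (2008),
865--890.

\end{thebibliography}

\end{document}
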